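# Robust PSC and Rank-PJR+ Together in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Micha and Kizilkaya, and also Aziz, Guo and Lederer, recently proved that every ranked-ballot election has a committee satisfying both robust PSC (also called Strong-PSC) and Rank-PJR+. The best known running time is $m^{O(k)}\,\mathrm{poly}(n,m)$ for $n$ voters, $m$ candidates and $k$ seats. Micha and Kizilkaya ask whether polynomial time is possible.

We show that it is. Our algorithm first restricts the choice to the bases of a transversal matroid, and then selects a basis greedily using maximum flows. Its output satisfies a strict strengthening of robust PSC, which we call *pooled PSC*. Pooled PSC can be verified in polynomial time, whereas verifying robust PSC is coNP-complete. We also show that pooled PSC can be satisfied at every prefix of a ranking.

## 1. Introduction

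Let $N$ be a set of $n$ voters with strict rankings of a set $C$ of $m$ candidates, and let $1\le k\le m$. A *committee* is a set $W\subseteq C$ of size $k$. The other candidates are *losers*. A *prefix* of voter $i$ is the set of candidates in an initial segment of her ranking, and $A_i^r$ denotes her prefix of size $r$.

A group $T\subseteq N$ *deserves $\ell$ seats*, for an integer $\ell\ge1$, if $|T|>\ell n/(k+1)$. This is the Droop quota. Every guarantee below implies its version for the Hare quota $|T|\ge \ell n/k$.

We study two strengthenings of Dummett's proportionality for solid coalitions (PSC) [6].

**Robust PSC** [1]. For nonempty $X\subseteq C$, let $D_T(X)$ be the set of candidates outside $X$ that some voter in $T$ ranks above some member of $X$. Whenever $T$ deserves $\ell$ seats, the axiom requires
$$X\subseteq W\quad\text{or}\quad |W\cap X|+|D_T(X)|\ge \ell .$$
An equivalent axiom is called Strong-PSC in [2].

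**Rank-PJR+** [4]. If $T$ deserves $\ell$ seats and $\bigcap_{i\in T}A_i^r$ contains a loser, then $|W\cap\bigcup_{i\in T}A_i^r|\ge\ell$. This is required at every depth $r$.

### Best previous results

- STV satisfies robust PSC [1, 2], and the Expanding Approvals Rule [3] satisfies Rank-PJR+ [4]. Each rule can violate the other axiom [1, 2, 4].
- A committee satisfying both axioms always exists. Aziz, Guo and Lederer [2, Theorem 5] prove this by a recursive repair argument. Micha and Kizilkaya [1, Section 8] give an algorithm with running time $m^{O(k)}\mathrm{poly}(n,m)$ and pose polynomial time as an open problem.
- Verifying robust PSC is coNP-complete [1, 2].
- Reverse-Sequential Ordered Phragmén [5] outputs a ranking whose prefixes all satisfy robust PSC [1, 2]. This remains true after any suffix of the ranking is deleted from the election, a property called robust Rank-PSC+ [1].

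### New results

Section 2 defines *pooled PSC*, which implies robust PSC. It also defines *price certificates*, which imply PJR+ and full proportional justified representation (FPJR).

**Theorem 1.** There is a deterministic polynomial-time algorithm that, given any profile and any $k$, returns a committee that

1. satisfies pooled PSC, and hence robust PSC;
2. has a price certificate at every depth, and hence satisfies Rank-PJR+ as well as FPJR at every depth.

It uses $O(nm^2+kn^2)$ maximum-flow computations in networks with $O(n+m)$ vertices.

This answers the question of [1]. It follows from a structural result.

A *transversal* of sets $Y_1,\dots,Y_k$ is a set of $k$ distinct candidates $y_1\in Y_1,\dots,y_k\in Y_k$. When transversals exist, they are the bases of a matroid [11]. A *schedule* gives each voter a chain of her prefixes $A_i^1\subseteq\dots\subseteq A_i^R=C$, of arbitrary sizes. The *standard schedule* is the one above, with $R=m$ and $|A_i^r|=r$.

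**Theorem 2.** From the profile and $k$, one can compute in polynomial time sets $Y_1,\dots,Y_k\subseteq C$ such that

1. every transversal satisfies pooled PSC;
2. for every schedule, some transversal has a price certificate at every depth, and one can be found with at most $mR$ maximum-flow computations.

The stronger axiom also extends to rankings.

**Theorem 3.** Every prefix of a Reverse-Sequential Ordered Phragmén ranking satisfies pooled PSC. This remains true after any suffix of the ranking is deleted from the election.

Pooled PSC can be verified in polynomial time (Proposition 13). It follows neither from robust PSC together with Rank-PJR+ nor from robust Rank-PSC+ (Example 5).

### The idea

The algorithm of [1] tests each purchase of a candidate against exponentially many coalitional claims. We settle these claims before electing anyone.

In Phase 1, groups of voters spend their budgets on *seats*, each of which comes with a set of eligible candidates. Only inclusion-minimal groups may buy seats. As a result, however the seats are later filled, the money can be reassigned so that each voter pays only for winners in the prefix she named.

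Phase 2 fills the seats by expanding approvals, as in [3], but recomputes all payments at every step.

## 2. Two stronger requirements

As in [1], put $q=\frac n{k+1}+\frac1{(k+1)^2}$. Each voter has budget $1/q$, and we write $w(T)=|T|/q$. For every integer $\ell\ge1$,
$$T\text{ deserves }\ell\text{ seats}\iff w(T)\ge\ell. \tag{1}$$
Indeed, if $T$ deserves $\ell$ seats, then $\ell\le k$ and $|T|\ge(\ell n+1)/(k+1)\ge\ell q$. The converse holds because $q>n/(k+1)$. In particular,
$$k\le w(N)<k+1. \tag{2}$$

### Pooled PSC

**Definition.** A committee $W$ satisfies *pooled PSC* if the following holds. Suppose $T$ deserves $\ell$ seats, each $i\in T$ names one of her prefixes $P_i$, and $Y=\bigcup_{i\in T}P_i$. Then some $i\in T$ has
$$P_i\subseteq W\quad\text{or}\quad |W\cap P_i|+|Y\setminus P_i|\ge\ell .$$

If all the prefixes coincide, this is PSC. In general, they need not have any candidate in common.

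**Lemma 4.** A committee $W$ violates pooled PSC if and only if there are an integer $h\ge1$, a nonempty group $T$, and prefixes $(P_i)_{i\in T}$ that each contain at least $h$ losers, such that
$$w(T)\ \ge\ \Big|\bigcup_{i\in T}P_i\Big|-h+1. \tag{3}$$
Moreover, pooled PSC implies robust PSC.

*Proof.* We have $|W\cap P_i|+|Y\setminus P_i|=|Y|-|P_i\setminus W|$. By (1), a violation therefore gives (3) with $h=\min_{i\in T}|P_i\setminus W|\ge1$. Conversely, (3) gives a violation with $\ell=|Y|-h+1\ge1$.

Now let $W$ satisfy pooled PSC, let $T$ deserve $\ell$ seats, and let $X\not\subseteq W$. Take $P_i$ to be the shortest prefix of $i$ that contains $X$. The union of these prefixes is $X\cup D_T(X)$, and each contains at least $h=|X\setminus W|\ge1$ losers. Since (3) fails,
$$\ell\le w(T)<|W\cap X|+|D_T(X)|+1. \qquad\blacksquare$$

**Example 5.** Let $k=3$ and $W=\{p,d,e\}$ in the following profile.

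| Voters | Ranking |
|---|---|
| 1, 2 | $p\succ x\succ d\succ e\succ y$ |
| 3, 4 | $p\succ y\succ d\succ e\succ x$ |
| 5 | $p\succ d\succ e\succ x\succ y$ |

*Pooled PSC fails.* Voters 1–4 deserve three seats. Their prefixes of size two each contain a loser and have union $\{p,x,y\}$. So (3) holds with $h=1$.

*Rank-PJR+ holds.* At depths up to 3, a group that shares a loser lies in $\{1,2\}$ or in $\{3,4\}$. It deserves at most one seat and approves $p$. From depth 4 on, everyone approves all of $W$.

*Robust PSC holds.* In fact, the ranking $(c_1,\dots,c_5)=(p,d,e,x,y)$ satisfies robust Rank-PSC+. By [1, Section 9.1], this property is equivalent to $n|U_T^t|\ge t|T|$ for all $t$ and all nonempty $T$. Here $U_T^t$ consists of those of $c_1,\dots,c_t$ that some voter in $T$ ranks weakly above $c_t$. We have $|U_T^t|=t$ unless $t=4$ and $T\subseteq\{1,2\}$, or $t=5$ and $T\subseteq\{3,4\}$. In those cases $n|U_T^t|=10\ge t|T|$.

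### Price certificates

The next notion is a variant of priceability [7] in which winners need not be paid in full. Fix a schedule, and say that voter $i$ *approves* $A_i^r$ at depth $r$.

**Definition.** A *price certificate* for $W$ at depth $r$ is a system of nonnegative payments from voters to winners they approve such that

- each voter pays at most $1/q$ in total;
- each winner receives at most $1$;
- for each loser, the voters who approve it have less than $1$ left in total.

FPJR [8], in its Droop form [9], requires the following at depth $r$. If $T$ deserves $|X|$ seats and each $i\in T$ approves at least $\ell\ge1$ members of $X$, then $|W\cap\bigcup_{i\in T}A_i^r|\ge\ell$. The next lemma uses the standard arguments from priceability [4, 8, 9].

**Lemma 6.** A price certificate at depth $r$ implies PJR+ and FPJR at depth $r$.

*Proof.* Let $Z=W\cap\bigcup_{i\in T}A_i^r$, and suppose $|Z|\le\ell-1$. The group $T$ has at least $w(T)-\ell+1$ left. If $T$ deserves $\ell$ seats, this amount is at least $1$, so its members cannot all approve the same loser. This proves PJR+.

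For FPJR, let $T$ and $X$ be as in the definition and put $a=|X\cap Z|<\ell$. Each voter in $T$ approves at least $\ell-a$ members of $X\setminus Z$. For each $c\in X\setminus Z$, consider the money left to its approvers in $T$. These amounts sum to at least
$$(|X|-\ell+1)(\ell-a)\ \ge\ |X|-a=|X\setminus Z|,$$
because $uv\ge u+v-1$ for $u,v\ge1$. So the amount is at least $1$ for some $c$. This candidate is approved in $T$ and lies outside $Z$. It is therefore a loser, which contradicts the certificate. ∎

## 3. Standard tools

Consider a bipartite graph with nonnegative rational capacities on its vertices. A *payment* assigns nonnegative amounts to the edges so that the total at each vertex is at most its capacity. It *saturates* a set of vertices if equality holds at each of them.

- **Hall's theorem.** A set $A$ of vertices on one side can be saturated if and only if every subset of $A$ has total capacity at most that of its neighbourhood.
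- **The Mendelsohn–Dulmage theorem** [10]. If one payment saturates a set $A$ on one side and another saturates a set $B$ on the other side, then some payment saturates both.

With unit capacities, the payments can be taken to be matchings. The general statements follow from the matching versions by clearing denominators and cloning vertices.

We also use the **selection problem** [12]. Given $B\subseteq C$ and sets $S_a\subseteq C$ with values $v_a\ge0$, it asks for
$$\min_I\Big(\Big|B\cup\bigcup_{a\in I}S_a\Big|-\sum_{a\in I}v_a\Big). \tag{4}$$
One maximum-flow computation solves it. Join the source to each $a$ with capacity $v_a$, each $a$ to the members of $S_a\setminus B$ with infinite capacity, and each candidate to the sink with capacity $1$. The minimum cut has value (4) plus $\sum_a v_a-|B|$.

## 4. Phase 1: buying seats

Phase 1 maintains three objects.

- A list $Y_1,\dots,Y_t$ of subsets of $C$, initially empty. Repetitions are allowed.
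- A collection of *pledges* $(i,P,x)$, initially empty. Such a pledge sets aside an amount $x$ of voter $i$'s money for candidates in her prefix $P$.
- The remaining budgets $b_i$, initially $1/q$. We write $b(T)=\sum_{i\in T}b_i$.

For $J\subseteq[t]$, let $Y_J=\bigcup_{j\in J}Y_j$. For $B\subseteq C$, define
$$\rho(B)=\min_{J\subseteq[t]}\big(|B\cup Y_J|-|J|\big).$$
This number bounds how many members of $B$ can still lose (Lemma 9). Let $\mu(B)$ be the total amount of the pledges whose prefix is contained in $B$.

**Lemma 7.** The function $\rho$ is integer-valued, monotone and submodular, and $\rho(C)=m-t$. Appending $s\ge1$ copies of a set $Y$ to the list changes it to
$$\rho'(B)=\min\{\rho(B),\ \rho(B\cup Y)-s\}. \tag{5}$$

*Proof.* Integrality, monotonicity and the value of $\rho(C)$ are immediate.

Let $J$ and $J'$ attain the minimum for $B$ and $B'$. The sets $B\cup Y_J$ and $B'\cup Y_{J'}$ have union $(B\cup B')\cup Y_{J\cup J'}$, and their intersection contains $(B\cap B')\cup Y_{J\cap J'}$. Since $|J|+|J'|=|J\cup J'|+|J\cap J'|$, we obtain
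$$\rho(B)+\rho(B')\ge\rho(B\cup B')+\rho(B\cap B').$$

For (5), note that a minimizing index set contains either none or all of the new copies. ∎

### The procedure

Phase 1 has rounds $h=1,\dots,m-k+1$. At any moment of round $h$ with $t<k$, let $P_i$ be the shortest prefix of voter $i$ with $\rho(P_i)\ge h$. It exists because $\rho(C)=m-t\ge m-k+1$.

Write $P(T)=\bigcup_{i\in T}P_i$. Call a nonempty group $T$ *ready* if
$$b(T)\ \ge\ \rho(P(T))-h+1.$$

> **Round $h$.** While $t<k$ and some group is ready, perform the following step.
>
> 1. Choose an inclusion-minimal ready group $T$. Put $Y=P(T)$ and $s=\rho(Y)-h+1$.
> 2. Choose amounts $0\le x_i\le b_i$ for $i\in T$ with $\sum_{i\in T}x_i=s$. Record the pledges $(i,P_i,x_i)$ and subtract each $x_i$ from $b_i$.
> 3. Append $s$ copies of $Y$ to the list. Update $\rho$ and the prefixes $P_i$.

In each step $s\ge1$, by monotonicity of $\rho$. The pledges always total $t$, so $b(N)=w(N)-t$. By (2), $t$ never exceeds $k$.

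In the last round, $N$ is ready whenever $t<k$, because
$$b(N)\ge k-t=\rho(C)-h+1\ge\rho(P(N))-h+1.$$
Hence Phase 1 ends with exactly $k$ sets, and then $b(N)<1$.

The following invariant is the heart of the proof.

**Lemma 8.** Throughout Phase 1, $\rho(\varnothing)=0$ and
$$\mu(B)+\rho(B)\le|B|\qquad\text{for all }B\subseteq C. \tag{6}$$

*Proof.* Initially $\mu(B)=0$ and $\rho(B)=|B|$. Consider a step with group $T$, set $Y$ and $s$ copies. Primes denote values after the step, and everything else refers to the state before it. By (5),
$$\rho'(\varnothing)=\min\{0,h-1\}=0.$$

Fix $B$ and let $T_B=\{i\in T:P_i\subseteq B\}$. Then $\mu'(B)=\mu(B)+x(T_B)$, where $x(T_B)=\sum_{i\in T_B}x_i$. It suffices to show that $\rho'(B)\le\rho(B)-x(T_B)$. If $T_B=\varnothing$, this follows from (5).

Suppose $T_B\ne\varnothing$. Then
$$x(T_B)\ \le\ \rho(P(T_B))-h+1\ \le\ \rho(B\cap Y)-h+1. \tag{7}$$
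If $T_B=T$, the first inequality is an equality by the choice of $s$. Otherwise it holds because $x(T_B)\le b(T_B)$ and, by minimality of $T$, the group $T_B$ is not ready. The second inequality holds because $P(T_B)\subseteq B\cap Y$.

Using (5), submodularity and (7) in turn, we get
$$\begin{aligned}
\rho'(B)&\le\rho(B\cup Y)-\rho(Y)+h-1\\
&\le\rho(B)-\rho(B\cap Y)+h-1\\
&\le\rho(B)-x(T_B). \qquad\blacksquare
\end{aligned}$$

The equality $\rho(\varnothing)=0$ says that $|Y_J|\ge|J|$ for every $J$. By Hall's theorem, the final list $Y_1,\dots,Y_k$ has a transversal. From now on, "transversal" refers to this list.

**Lemma 9.** Let $W$ be a transversal. At every moment of Phase 1, $|B\setminus W|\le\rho(B)$ for all $B\subseteq C$.

*Proof.* For each $J\subseteq[t]$, the set $B\cup Y_J$ contains $B\setminus W$ and at least $|J|$ members of $W$. ∎

**Proposition 10.** Every transversal satisfies pooled PSC.

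*Proof.* Suppose a transversal $W$ does not. By Lemma 4, there are $h\ge1$, a nonempty group $T$, and prefixes $(Q_i)_{i\in T}$ that each contain at least $h$ losers, such that
$$w(T)\ge|B|-h+1,\qquad\text{where }B=\bigcup_{i\in T}Q_i.$$
There are only $m-k$ losers, so Phase 1 has a round $h$.

By Lemma 9, $\rho(Q_i)\ge h$ at all times. Hence, throughout rounds $1,\dots,h$, the prefix $P_i$ of each $i\in T$ is contained in $Q_i\subseteq B$. All money pledged by $T$ in these rounds is therefore counted in $\mu(B)$.

At the end of round $h$, invariant (6) gives
$$b(T)\ \ge\ w(T)-\mu(B)\ \ge\ \rho(B)-h+1\ \ge\ 1.$$
Since $b(N)<1$ when $t=k$, we have $t<k$ at this moment. Since $P(T)\subseteq B$, the same display shows that $T$ is ready. So round $h$ could not have ended, a contradiction. ∎

This proves part 1 of Theorem 2.

## 5. Phase 2: filling the seats

Call the pledges made in Phase 1 *bound*. They total $k$. For each voter, add a *free* pledge $(i,C,b_i)$ that holds her remaining money. The free pledges total less than $1$.

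Fix a schedule. For each depth $r$, let $G_r$ be the bipartite graph between pledges and candidates in which the pledge $(i,P,x)$ is adjacent to the candidates in $P\cap A_i^r$. This pledge has capacity $x$, and each candidate has capacity $1$.

Call $V\subseteq C$ *$r$-affordable* if some payment in $G_r$ saturates $V$. Subsets of an $r$-affordable set are $r$-affordable. An $r$-affordable set remains affordable at all greater depths.

> **Phase 2.** Start with $W=\varnothing$. For $r=1,\dots,R$, go through the candidates $c\notin W$ in any order, adding $c$ to $W$ whenever $W\cup\{c\}$ is $r$-affordable.

Let $W^r$ be the set held after depth $r$. It is an inclusion-maximal $r$-affordable set, because a candidate rejected at depth $r$ would also be rejected after further additions at that depth.

**Lemma 11.**

(a) For every transversal $W$, some payment in $G_R$ spends all bound pledges in full on members of $W$.

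(b) The inclusion-maximal $R$-affordable sets are exactly the transversals.

*Proof.* Since $A_i^R=C$, each pledge is adjacent in $G_R$ to its whole prefix.

(a) Take any set of bound pledges, and let $B$ be the union of their prefixes. By (6) and Lemma 9, applied at the end of Phase 1, their total amount is at most
$$\mu(B)\le|B|-\rho(B)\le|B\cap W|.$$
This is Hall's condition for the subgraph between the bound pledges and $W$.

(b) The bound pledges total $k$, so the payment in (a) saturates $W$. Thus every transversal is $R$-affordable. It remains to show that every $R$-affordable set $V$ is contained in a transversal.

Let $Q\subseteq V$ and $J=\{j\in[k]:Y_j\cap Q\ne\varnothing\}$. A bound pledge adjacent to $Q$ was made in a step whose set $Y$ meets $Q$. Each step pledges an amount equal to the number of sets it appends. So the bound pledges adjacent to $Q$ total at most $|J|$.

The free pledges total less than $1$, and $Q$ can be saturated. Hence $|Q|<|J|+1$, that is, $|Q|\le|J|$.

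Consider the graph that joins each $j\in[k]$ to the members of $Y_j$. By Hall's theorem, it has a matching that covers $V$. It also has a matching that covers $[k]$, because a transversal exists. By the Mendelsohn–Dulmage theorem, one matching covers both. Its candidates form a transversal containing $V$. ∎

In particular, the output $W=W^R$ of Phase 2 is a transversal, so it has exactly $k$ members.

**Proposition 12.** The output $W$ has a price certificate at every depth $r$.

*Proof.* Let $H$ be the subgraph of $G_r$ between all pledges and $W$. Call a bound pledge $(i,P,x)$ *short* if $P\subseteq A_i^r$.

A short pledge has the same neighbours in $G_r$ as in $G_R$. By Lemma 11(a), some payment in $H$ therefore saturates all short pledges. Some payment in $H$ also saturates $W^r$, since $W^r\subseteq W$ is $r$-affordable. By the Mendelsohn–Dulmage theorem, a single payment $\pi$ in $H$ saturates both.

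Let each voter pay what her pledges pay under $\pi$. She pays only for winners she approves at depth $r$, and she stays within her budget. Each winner receives at most $1$.

Let $c$ be a loser, and suppose that its approvers have at least $1$ left. Consider a pledge $(i,P,x)$ that is not fully spent and belongs to an approver of $c$. There are two cases.

- If the pledge is free, then $P=C\supseteq A_i^r$.
- If the pledge is bound, then it is not short. Since $P$ and $A_i^r$ are prefixes of the same ranking, $P\supseteq A_i^r$.

In both cases the pledge is adjacent to $c$ in $G_r$. We can therefore extend $\pi$ by paying one unit of unspent money to $c$. Then $W^r\cup\{c\}$ is $r$-affordable, which contradicts the maximality of $W^r$. ∎

## 6. Running time and verification

All amounts are integer multiples of $1/(n(k+1)+1)$, provided the $x_i$ are collected greedily, one voter after another. With this choice, each step has at most one nonzero pledge that does not exhaust its voter's budget. So there are at most $n+k$ nonzero pledges, including the free ones. Zero pledges can be discarded.

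**Computing the prefixes.** Evaluating $\rho(B)$ is an instance of (4), using the sets $Y_j$ with value $1$ each. At most $nm$ flow computations therefore determine all the $P_i$.

**Testing for a ready group.** For $U\subseteq N$ and $i\in U$,
$$\min_{i\in T\subseteq U}\big(\rho(P(T))-b(T)\big)=\min_{i\in T\subseteq U,\ J\subseteq[t]}\big(|P(T)\cup Y_J|-|J|-b(T)\big).$$
Up to the constant $b_i$, this is an instance of (4) with $B=P_i$. Its sets are the $Y_j$, with value $1$, and the $P_u$ for $u\in U\setminus\{i\}$, with value $b_u$. The set $U$ contains a ready group exactly when this minimum is at most $1-h$ for some $i\in U$. The test takes at most $n$ flow computations.

**Finding a minimal ready group.** Start with $U=N$. Go through the voters once, deleting a voter whenever the remaining set still contains a ready group. At the end, $U$ contains a ready group but no set $U\setminus\{i\}$ with $i\in U$ does. So $U$ is an inclusion-minimal ready group. This takes at most $n^2$ flow computations.

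**Total.** Phase 1 has at most $k$ steps and $m-k+1$ rounds, so it evaluates its loop condition at most $m+1$ times. It therefore uses $O(nm^2+kn^2)$ flow computations. Phase 2 uses one for each affordability test, so at most $mR$ in total. Every network has $O(n+m)$ vertices.

Together with Lemma 11 and Propositions 10 and 12, this proves **Theorem 2**. Taking the standard schedule and applying Lemmas 4 and 6 proves **Theorem 1**. ∎

**Proposition 13.** Whether a given committee satisfies pooled PSC can be decided with at most $n(m-k)$ maximum-flow computations.

*Proof.* Fix $h\in[m-k]$. In Lemma 4 we may take $P_i$ to be the shortest prefix of $i$ that contains $h$ losers, since shortening prefixes preserves (3). For each voter $i$, minimize $|\bigcup_{u\in T}P_u|-w(T)$ over the groups $T$ containing $i$. This is an instance of (4), up to a constant. A violation exists exactly when the minimum is at most $1-h$ for some $h$ and $i$. ∎

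## 7. Pooled PSC at every prefix of a ranking

For nonempty $F\subseteq C$, consider the following eating process. Each candidate in $F$ is one unit of food. Each voter eats her favourite unexhausted candidate in $F$ at unit speed. Let $\tau_F(c)$ be the time at which $c$ is exhausted. The process ends at time $|F|/n$.

Reverse-Sequential Ordered Phragmén [5] starts with $F_m=C$. For $t=m,\dots,1$, it chooses $c_t\in F_t$ with $\tau_{F_t}(c_t)=t/n$ and sets $F_{t-1}=F_t\setminus\{c_t\}$. It outputs the ranking $(c_1,\dots,c_m)$, whose prefix of size $k$ is $F_k$.

We use a familiar monotonicity property of eating processes.

**Lemma 14.** If $c\in F'\subseteq F$, then $\tau_{F'}(c)\le\tau_F(c)$.

*Proof.* Suppose not, and choose a counterexample $c$ with $\theta=\tau_F(c)$ minimal. At each time before $\theta$, the candidate $c$ is available in both processes. By minimality of $\theta$, every candidate available at that time in the $F'$-process is also available in the $F$-process. So whoever is eating $c$ in the $F$-process is also eating it in the $F'$-process. Hence $\tau_{F'}(c)\le\theta$, a contradiction. ∎

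**Proof of Theorem 3.** Suppose $F_k$ violates pooled PSC. By Lemma 4 and (1), there are $h\ge1$, a group $T$, and prefixes $(P_i)_{i\in T}$ with union $Y$ such that $|P_i\setminus F_k|\ge h$ for all $i\in T$ and
$$|T|>(|Y|-h+1)\,\frac n{k+1}. \tag{8}$$

As $t$ decreases from $m$ to $k$, the number $|Y\setminus F_t|$ rises from $0$ to at least $h$, in steps of at most one. Choose $t>k$ with $|Y\setminus F_t|=h-1$.

Each $P_i$ then contains a candidate $c_u$ with $k<u\le t$. By Lemma 14,
$$\tau_{F_t}(c_u)\ \ge\ \tau_{F_u}(c_u)=\frac un\ \ge\ \frac{k+1}n .$$
So in the $F_t$-process, each $i\in T$ eats only members of $P_i$ until time $(k+1)/n$. Therefore
$$|T|\,\frac{k+1}{n}\ \le\ |Y\cap F_t|=|Y|-h+1,$$
which contradicts (8).

Finally, for every $t$, the ranking $(c_1,\dots,c_t)$ is an output of the same rule on the profile restricted to $F_t$. The conclusion therefore holds in that profile too. ∎

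## 8. Consequences and open questions

**Veto proportionality.** Aziz, Guo and Lederer [2] show that their proportional multiwinner veto core is dual to Strong-PSC. For $k<m$, run our algorithm on the reversed profile with $m-k$ seats and return the losers. This computes, in polynomial time, a committee in that core that also satisfies their dual Rank-PJR+.

**Metric elections.** Suppose voters rank candidates by distance, with ties broken arbitrarily. The balls of increasing radius around the voters form a schedule with $R\le nm$. Theorem 2 then gives, in polynomial time, a committee that satisfies pooled PSC together with PJR+ at every radius. Threshold axioms of this kind are used in proportional clustering [13].

**Limits.** The guarantees of Theorems 1 and 3 cannot be merged, because Rank-PJR+ cannot always hold at every prefix of a ranking [5]. Also, our price certificates may differ from one depth to another. We leave open whether robust PSC can be combined in polynomial time with a single payment system that serves all depths, as in the rank-priceability of [4].

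## References

[1] E. Micha and F. E. Kizilkaya. Proportional representation for almost-solid coalitions and the proportional veto core for rankings. arXiv:2611.25677, 2026.

[2] H. Aziz, Y. Guo and P. Lederer. Veto proportionality in multiwinner voting with ranked preferences. arXiv:2611.19353, 2026.

[3] H. Aziz and B. E. Lee. The expanding approvals rule: improving proportional representation and monotonicity. *Social Choice and Welfare* 54, 2020.

[4] M. Brill and J. Peters. Robust and verifiable proportionality axioms for multiwinner voting. *EC*, 2023. arXiv:2302.01989.

[5] H. Aziz, P. Lederer, D. Peters, J. Peters and A. Ritossa. Committee monotonicity and proportional representation for ranked preferences. arXiv:2406.19689.

[6] M. Dummett. *Voting Procedures*. Oxford University Press, 1984.

[7] D. Peters and P. Skowron. Proportionality and the limits of welfarism. *EC*, 2020.

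[8] Y. H. Kalaycı, J. Liu and D. Kempe. Full proportional justified representation. *AAMAS*, 2025.

[9] M. M. Casey and E. Elkind. Justified representation: from Hare to Droop. arXiv:2508.00811, 2025.

[10] N. S. Mendelsohn and A. L. Dulmage. Some generalizations of the problem of distinct representatives. *Canadian Journal of Mathematics* 10, 1958.

[11] J. Edmonds and D. R. Fulkerson. Transversals and matroid partition. *Journal of Research of the National Bureau of Standards* 69B, 1965.

[12] J. M. W. Rhys. A selection problem of shared fixed costs and network flows. *Management Science* 17, 1970.

[13] L. Kellerhals and J. Peters. Proportional fairness in clustering: a social choice perspective. arXiv:2310.18162.
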